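\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{Examples}[proposition]{Examples}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\soc}{\operatorname{soc}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\chr}{\operatorname{char}\nolimits}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Multiserial trivial extensions]
{Almost gentle algebras and multiserial trivial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that, over an arbitrary field, an algebra given by quiver and relations is almost gentle if and only if the radical of its trivial extension is a sum of uniserial modules. This strengthens a theorem of Chen and Xing, in which the field is algebraically closed and the trivial extension is special multiserial. The proof rests on a structure theorem: a self-injective multiserial algebra given by quiver and relations is monomial special multiserial modulo its socle. We also give a normal form for symmetric multiserial algebras. Over an algebraically closed field of characteristic different from two, all of them are Brauer configuration algebras, and we classify them up to Morita equivalence. In characteristic two we determine the exceptions. Finally, we decide which of these algebras are trivial extensions, and of which algebras.
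\end{abstract}
\maketitle

\section{Introduction}

In this paper we characterise almost gentle algebras by a property of their trivial extensions that does not refer to any presentation. Namely, for any field $K$, a finite dimensional algebra $A=KQ/I$ is almost gentle if and only if the radical of $T(A)=A\ltimes\Hom_K(A,K)$ is a sum of uniserial right modules. We obtain this from a structure theorem for self-injective multiserial algebras, which also leads to a classification of the symmetric ones.

Over an algebraically closed field, an algebra is gentle exactly when its trivial extension is special biserial \cite{PS}, and the trivial extensions that arise are the Brauer graph algebras of multiplicity one \cite{S}. Green and Schroll \cite{GS} introduced almost gentle algebras over an arbitrary field and proved that their trivial extensions are special multiserial. They asked whether the converse holds \cite[Question 4.5]{GS}. Recently Chen and Xing \cite{CX} proved the converse for algebraically closed fields. Their argument starts from a special multiserial presentation of $T(A)$ and uses the conjugacy of maximal tori in an automorphism group. We remove the hypothesis on the field, and we replace the existence of a special multiserial presentation by a condition on modules.

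Multiserial and special multiserial algebras go back to \cite{HW}. The gap between the two classes is the subject of a second question of Green and Schroll \cite{GS1}: which symmetric multiserial algebras are Morita equivalent to Brauer configuration algebras? Over an algebraically closed field, this is known for symmetric algebras that are special multiserial or have radical cube zero \cite{GS2}. In the biserial case, standard representation-infinite self-injective biserial algebras are special biserial \cite{PS}. Symmetric stably biserial algebras are Brauer graph algebras in characteristic different from two, and are socle deformations of them in characteristic two \cite{AZ1}, see also \cite{ES}. We answer the question for all symmetric multiserial algebras over an algebraically closed field.

After fixing notation in Section 2, we prove the structure theorem in Section 3. If $\La=KQ/I$ is self-injective and its radical is a sum of uniserial right modules, then $\La/\soc\La$ is a monomial special multiserial algebra (Theorem~\ref{structure}). The main step is to split off the longest uniserial modules of $\rad\La/\soc\La$ as an orthogonal summand. This is similar in spirit to the symmetric decomposition of commutative Gorenstein algebras \cite{I}.

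In Section 4 we deduce the characterisation of almost gentle algebras (Theorem~\ref{main}). As in \cite{CX}, we choose arrows that are homogeneous for a grading, but here they come from a decomposition into uniserial modules. One consequence is that $KQ/I$ is gentle if and only if its trivial extension is biserial.

In Section 5 we give a normal form, over any field, for symmetric multiserial algebras $KQ/I$ (Theorem~\ref{normalform}). It extends the normal forms of \cite{GS2} and \cite{AZ1}. In Section 6 we determine how much of the Brauer configuration is an invariant of the algebra; for Brauer graphs compare \cite{AZ2}. We also show exactly when the normal form is special multiserial. Over an algebraically closed field, this answers the question from \cite{GS1} in every characteristic (Corollary~\ref{classification}).

In Section 7 we decide which symmetric multiserial algebras $KQ/I$ are trivial extensions. The algebras having a given one as their trivial extension are the admissible cuts of a unique Brauer configuration of multiplicity one (Theorem~\ref{cuts}).

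\section{Multiserial algebras and Brauer configurations}

This section collects the definitions and two lemmas on self-injective algebras.

Throughout, $K$ is an arbitrary field, and algebras and modules are finite dimensional over $K$. When we write $KQ/I$, the ideal $I$ is admissible. Paths are composed from left to right, $s(p)$ and $t(p)$ are the source and target of a path $p$, and $e_v$ is the trivial path at $v\in Q_0$. An algebra is \emph{split} if it is Morita equivalent to some $KQ/I$. Equivalently, all its simple modules have endomorphism ring $K$. This is automatic if $K$ is algebraically closed.

Let $\La=KQ/I$ have radical $J$. A \emph{system of arrows} is a family of elements, each lying in some $e_vJe_w$, whose classes form a basis of $J/J^2$. Every system of arrows gives a presentation of $\La$, and up to an inner automorphism every presentation arises in this way. A $\La$-module is uniserial if and only if its dimension equals its Loewy length.

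\begin{definition}
An algebra is \emph{special multiserial} if it is Morita equivalent to an algebra $KQ/I$ satisfying
\begin{itemize}
\item[(S1)] each arrow $a$ admits at most one arrow $b$ with $ab\notin I$, and at most one arrow $c$ with $ca\notin I$.
\end{itemize}
It is \emph{almost gentle} if, in addition, $I$ can be taken to be generated by paths of length two. An algebra is \emph{multiserial} if the radical of each indecomposable projective left or right module is a sum of uniserial submodules, any two of which have zero or simple intersection. It is \emph{biserial} if two such submodules always suffice.
\end{definition}

We will work with the following weaker, one-sided condition:
\begin{itemize}
\item[(U)] the radical of the algebra is a sum of uniserial right modules.
\end{itemize}
It is Morita invariant and holds for multiserial algebras. It also holds for special multiserial algebras, since under (S1) each arrow generates a uniserial module.

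We describe Brauer configurations by their quivers, that is, by the defining pairs of \cite[Sections 3 and 6]{GS}.

\begin{definition}
A \emph{Brauer configuration} is a triple $\Gamma=(Q,\sigma,\mu)$. Here $Q$ is a connected quiver with at least one arrow, $\sigma$ is a permutation of $Q_1$ with $s(\sigma(a))=t(a)$, and the \emph{multiplicity} $\mu\colon Q_1\to\mathbb Z_{>0}$ is constant on $\sigma$-orbits. We require that the product $n_a$ of $\mu(a)$ and the size of the orbit of $a$ is at least $2$. Set
\[C_a=a\,\sigma(a)\cdots\sigma^{n_a-1}(a).\]
The \emph{Brauer configuration algebra} $\La_\Gamma$ is $KQ$ modulo the relations $C_a-C_b$ for $s(a)=s(b)$, the relations $C_ab$ and $bC_a$ for all $a,b$, and the relations $ab$ for $b\neq\sigma(a)$.
\end{definition}

An \emph{admissible cut} of $\Gamma$ consists of one arrow from each orbit. The corresponding \emph{cut algebra} is the quotient of $\La_\Gamma$ by the ideal generated by these arrows.

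\begin{theorem}[{\cite[Theorems 4.3 and 5.2--5.4]{GS}}]\label{known}
\
\begin{enumerate}
\item Let $A\neq K$ be a basic indecomposable almost gentle algebra. Then $T(A)\cong\La_{\Gamma_A}$ for a configuration $\Gamma_A$ with $\mu\equiv1$, and $A$ is one of its cut algebras. The quiver of $\Gamma_A$ is that of $A$ with one new arrow $t(m)\to s(m)$ for each maximal nonzero path $m$.
\item If $\mu\equiv 1$, then every cut algebra $A$ of $\Gamma$ is almost gentle, and $T(A)\cong\La_\Gamma$.
\end{enumerate}
\end{theorem}

For the rest of this section, $\La=KQ/I$ is indecomposable and self-injective with $J^2\neq0$. There is a linear form $\varphi\colon\La\to K$ such that $(x,y)\mapsto\varphi(xy)$ is non-degenerate, and an automorphism $\nu$ with $\varphi(xy)=\varphi(y\nu(x))$. Set
\[Z_k=\{x\in\La\mid xJ^k=0\}.\]
Then $Z_1=\soc\La$. We have $Z_1\subseteq J^2$, since no arrow of any presentation lies in the socle \cite[Proposition 3.2]{GS2}. Let
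\[H=J/Z_1.\]
We regard $H$ both as a $\La$-bimodule and as the radical of the ring $\La/Z_1$.

\begin{lemma}\label{form}
\
\begin{enumerate}
\item $Z_k=\{x\mid J^kx=0\}$. Hence $J^iZ_kJ^j\subseteq Z_{k-i-j}$ for $i+j\le k$.
\item The formula $\langle x,y\rangle=\varphi(xy)$ defines a non-degenerate bilinear form on $H$, with $\langle xc,y\rangle=\langle x,cy\rangle$ for $c\in\La$.
\item If $M\subseteq H$ is a sub-bimodule, then so is $\{x\in H\mid\langle M,x\rangle=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By non-degeneracy, $xJ^k=0$ if and only if $\varphi(xJ^k)=0$, and $J^kx=0$ if and only if $\varphi(J^kx)=0$. These conditions agree because $\nu(J^k)=J^k$. This proves (1), and the case $k=1$ gives (2). Part (3) follows from (2) and the identity $\langle m,xc\rangle=\langle\nu^{-1}(c)m,x\rangle$.
\end{proof}

\begin{lemma}\label{leftright}
Let $u\in e_vHe_w$. If $u\La$ is uniserial of dimension $N\geq1$, then so is $\La u$.
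\end{lemma}

\begin{proof}
Lift $u$ to $x\in e_vJe_w$. The submodule $x\La$ of $e_v\La$ has the simple socle $x\La\cap Z_1$, and the quotient by it is $u\La$. So $x\La$ is uniserial of dimension $N+1$. The pairing
\[\La x\times x\La\to K,\qquad (cx,xd)\mapsto\varphi(cxd),\]
is well defined and non-degenerate. Hence $\dim_K\La x=N+1$. As $xJ^N\neq0$, Lemma~\ref{form}(1) gives $J^Nx\neq0$. Thus $\La x$ is uniserial, and $\La u$ is its quotient by its socle.
\end{proof}

\section{Self-injective multiserial algebras}

In this section $\La=KQ/I$ is again indecomposable and self-injective with $J^2\neq0$. We first show that a sum of uniserial modules can be replaced by a direct sum.

\begin{proposition}\label{heart}
If $\La$ satisfies {\rm (U)}, then $H$ is a direct sum of uniserial right modules.
\end{proposition}

\begin{proof}
Let $R\ne0$ be a direct summand of the bimodule $H$ on which $\langle\ ,\ \rangle$ is non-degenerate. We show by induction on $\dim_KR$ that $R$ is a direct sum of uniserial right modules. The case $R=H$ is the proposition.

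A bimodule complement of $R$ annihilates $R$ on both sides. Hence $xJ^k=xR^k$ and $J^kx=R^kx$ for $x\in R$ and $k\ge1$. Let $N$ be such that $R^N\neq0=R^{N+1}$. Then $R^N=RJ^{N-1}=J^{N-1}R$.

As a quotient of $J$, the right module $R$ is a sum of uniserial modules $U$. Each $e_vU$ is a quotient of $U$ contained in $R$, and $U\subseteq\sum_ve_vU$. So $R$ is a sum of uniserial modules $u\La$ with $u\in e_vRe_w$ for some $v,w$. For each of them, $uJ^{N-1}$ has dimension at most one. Choose $u_1,\dots,u_r$ among these generators such that
\begin{equation}\label{socles}
R^N=u_1J^{N-1}\oplus\dots\oplus u_rJ^{N-1}
\end{equation}
with all summands nonzero. The modules $u_i\La$ have dimension $N$, and their socles are the summands in \eqref{socles}. Hence their sum $M$ is direct, has dimension $rN$, and has socle $R^N$.

We claim that $M$ is a sub-bimodule. Let $Y=\{y\in R\mid\langle y,R^N\rangle=0\}$, which has codimension $r$ in $R$. Since $\langle y,J^{N-1}R\rangle=\langle yJ^{N-1},R\rangle$, we have
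\[Y=\{y\in R\mid yJ^{N-1}=0\}.\]
By \eqref{socles}, the $u_i$ are linearly independent modulo $Y$. Therefore
\begin{equation}\label{complement}
R=Y\oplus Ku_1\oplus\dots\oplus Ku_r.
\end{equation}
Elements of $Y$ lift to $Z_N$. By Lemma~\ref{form}(1), a product of $N$ elements of $R$ vanishes as soon as one factor lies in $Y$. Since $u_iJ^{N-1}\neq0$, it follows from \eqref{complement} that there is a nonzero product
\[u_iu_{j_2}\cdots u_{j_N}.\]
Its initial subproduct with $k$ factors lies in $u_iJ^{k-1}$. It does not lie in $u_iJ^k$, as otherwise the whole product would lie in $u_iJ^N=0$. So the $N$ initial subproducts form a basis of $u_i\La$. Each of them ends in some $u_j$, and hence
\[M\subseteq\La u_1+\dots+\La u_r.\]
By Lemma~\ref{leftright}, the right hand side has dimension at most $rN$. Thus equality holds, which proves the claim.

Now $M'=\{x\in R\mid\langle M,x\rangle=0\}$ is a sub-bimodule of dimension $\dim_KR-\dim_KM$. If $M\cap M'\neq0$, then it contains a nonzero element $x$ of the socle $R^N$ of $M$. But then $\langle u_i,x\rangle=0$ for all $i$ and $\langle Y,x\rangle=0$, contradicting \eqref{complement} and non-degeneracy. So $R=M\oplus M'$ as bimodules.

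If $x\in M'$ and $\langle M',x\rangle=0$, then $\langle R,x\rangle=0$, and so $x=0$. Hence the form is non-degenerate on $M'$, and the induction applies to $M'$.
\end{proof}

This decomposition yields a presentation. We keep track of a grading for use in the next section.

\begin{theorem}\label{structure}
Let $\La=KQ/I$ be an indecomposable self-injective algebra with $J^2\neq0$. The following are equivalent.
\begin{enumerate}
\item $\La$ satisfies {\rm (U)}.
\item $\La$ is multiserial.
\item There is a system of arrows for which $\La/\soc\La$ is monomial and satisfies {\rm (S1)}.
\end{enumerate}
If $\La$ has a $\mathbb Z$-grading in which $J$ is graded and the $e_v$ have degree zero, then the arrows in {\rm (3)} can be chosen homogeneous.
\end{theorem}

\begin{proof}
Assume (3). Then $H$ is the direct sum of the uniserial right modules generated by the arrows. So the modules $a\La$ with $s(a)=v$ are uniserial, their sum is $e_vJ$, and any two meet in $\soc(e_v\La)$. The same holds on the left, so (2) follows. Clearly (2) implies (1).

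Assume (1), and give $\La$ the trivial grading if none is specified. Decompose each $e_vH$ into indecomposable graded right modules. These remain indecomposable when the grading is forgotten \cite[Theorem 3.2]{GG}. By Proposition~\ref{heart} and the Krull--Schmidt theorem, they are uniserial. We obtain
\[H=U_1\oplus\dots\oplus U_n,\]
where each $U_i$ is graded, uniserial and contained in some $e_vH$. Let $\pi_i\colon H\to U_i$ be the projections, and set
\[W_j=\{w\in H\mid\langle w,U_k\rangle=0\text{ for all }k\neq j\}.\]
Then $H=\bigoplus_jW_j$ as vector spaces. For $k\neq j$ we have $\langle W_jU_k,H\rangle\subseteq\langle W_j,U_k\rangle=0$, and so $W_jU_k=0$. Since $\pi_i$ is a map of right modules, $\pi_i(W_j)$ is contained in
\[X_{ij}=\{x\in U_i\mid xU_k=0\text{ for all }k\neq j\}.\]
Hence $U_i=\sum_jX_{ij}$. For each $i$ choose $j(i)$ with $X_{i,j(i)}\not\subseteq U_iJ$. This subspace is graded. It is stable under right multiplication by the $e_w$, because $e_wU_k$ is $U_k$ or $0$. It therefore contains a homogeneous generator of $U_i$ lying in some $e_vHe_w$. Lift this generator to a homogeneous element $a_i\in e_vJe_w$.

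Since $H/HJ=J/J^2$, the $a_i$ form a system of arrows. By construction, $a_ia_k\in Z_1$ unless $k=j(i)$. So there is at most one path of each length that starts with $a_i$ and lies outside $Z_1$. These paths span $U_i$, and their number is the Loewy length of $U_i$, so they form a basis of $U_i$. It follows that the paths outside $Z_1$ form a basis of $\La/Z_1$. Thus $\La/Z_1$ is monomial.

Finally, the left submodule of $H$ generated by $a_k$ is uniserial by Lemma~\ref{leftright}. As $\La/Z_1$ is monomial, there is at most one $i$ with $a_ia_k\notin Z_1$. This completes the proof of (S1).
\end{proof}

In particular, a self-injective biserial algebra $KQ/I$ is a string algebra modulo its socle.

\section{Algebras with a multiserial trivial extension}

We apply Theorem~\ref{structure} to the degree zero part of a graded algebra.

\begin{proposition}\label{degreezero}
Let $\La=KQ/I$ be an indecomposable self-injective algebra satisfying {\rm (U)}. Let $\La=\bigoplus_{n\geq0}\La_n$ be a grading with all $e_v\in\La_0$ and with $\La_0\cap\soc\La=0$. Then $\La_0$ is almost gentle.
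\end{proposition}

\begin{proof}
If $J^2=0$, then $\La_0$ has radical square zero and we are done. So let $J^2\neq0$. The ideal $J=\rad\La_0\oplus\La_{>0}$ is graded, so we can choose homogeneous arrows as in Theorem~\ref{structure}(3). The algebra $\La_0$ is generated by the vertices and the arrows of degree zero, and it embeds in $\La/Z_1$. Hence it is monomial and satisfies (S1).

Suppose that $a_1\cdots a_n$ is a minimal zero path in $\La_0$ with $n\geq3$. The path $p=a_1\cdots a_{n-1}$ is nonzero of degree zero, so $p\notin Z_1$. Thus $pb\neq0$ for some arrow $b$ of $\La$. Then $a_{n-1}b\notin Z_1$, because $a_{n-2}Z_1=0$. Also $a_{n-1}a_n\notin Z_1$, as it is nonzero of degree zero. Condition (S1) for $\La/Z_1$ gives $b=a_n$, contradicting $pa_n=0$. So all minimal zero paths have length two.
\end{proof}

The characterisation of almost gentle algebras follows.

\begin{theorem}\label{main}
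Let $K$ be any field and let $A$ be a finite dimensional $K$-algebra. The following are equivalent.
\begin{enumerate}
\item $A$ is almost gentle.
\item $T(A)$ is special multiserial.
\item $A$ is split and $T(A)$ is multiserial.
\item $A$ is split and the radical of $T(A)$ is a sum of uniserial right modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivial extensions respect products and Morita equivalence, so we may assume that $A$ is basic and indecomposable. All four statements hold for $A=K$, so let $A\neq K$.

Theorem~\ref{known} shows that (1) implies (2). The algebras $A$ and $T(A)$ have the same quotient by their radicals, so one is split if and only if the other is. Hence (2) implies (4). If $A$ is split, then $\rad A\ne0$, so the radical of $T(A)$ has nonzero square. Thus (3) and (4) are equivalent by Theorem~\ref{structure}.

Assume (4). Grade $T(A)$ by placing $A$ in degree zero and $D(A)=\Hom_K(A,K)$ in degree one. The ideal $D(A)$ lies in the radical and is a faithful $A$-module. So no nonzero element of $A$ lies in the socle of $T(A)$. By Proposition~\ref{degreezero}, $A=T(A)_0$ is almost gentle.
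\end{proof}

\begin{remark}
Splitness cannot be dropped from (3) or (4). If $L$ is a proper finite field extension of $K$, then $T(L)\cong L[x]/(x^2)$ is uniserial, but the $K$-algebra $L$ is not Morita equivalent to any $KQ/I$.
\end{remark}

Recall that an almost gentle algebra is \emph{gentle} if at most two arrows start and at most two end at each vertex, and each arrow has at most one zero continuation by an arrow on each side.

\begin{corollary}
A split algebra $A$ is gentle if and only if $T(A)$ is biserial.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, either condition implies that $A$ is almost gentle. We may take $A\ne K$ basic and indecomposable. At a vertex $v$, suppose that $A$ has $p$ incoming arrows, $q$ outgoing arrows and $r\le\min(p,q)$ nonzero paths of length two with middle vertex $v$. By Theorem~\ref{known}, exactly $p+q-r$ arrows of $T(A)$ start at $v$, and as many end there. So $T(A)$ is biserial if and only if $p+q-r\leq2$ at every vertex. This inequality says that $p,q\le2$, that $r=p$ if $q=2$, and that $r=q$ if $p=2$. These are the gentle conditions at $v$.
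\end{proof}

\section{Symmetric multiserial algebras}

In this section we describe symmetric multiserial algebras themselves, and not only their quotients by the socle.

Let $\Gamma=(Q,\sigma,\mu)$ be a Brauer configuration. We call an arrow $a$ \emph{long} if $n_a\geq3$ and \emph{short} if $n_a=2$. A short arrow either lies in an orbit of size two and multiplicity one, or is a \emph{square loop}, meaning that $\sigma(a)=a$ and $\mu(a)=2$.

\begin{definition}\label{deformed}
Let $\lambda\colon Q_1\to K\setminus\{0\}$ be constant on orbits. Let $\theta\colon Q_1\to K$ be such that $\theta_a=0$ unless $\chr K=2$ and $a$ is a long loop with $\sigma(a)\neq a$. We define $\La(\Gamma,\lambda,\theta)$ to be $KQ$ modulo the following relations:
\begin{itemize}
\item[(R1)] $\lambda_a^{-1}C_a-\lambda_b^{-1}C_b$, for $s(a)=s(b)$;
\item[(R2)] $C_ab$ and $bC_a$, for all arrows $a,b$;
\item[(R3)] $ab$, for $b\notin\{a,\sigma(a)\}$;
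\item[(R4)] $a^2-\theta_a\lambda_a^{-1}C_a$, for loops $a$ with $\sigma(a)\neq a$.
\end{itemize}
We write $z_v$ for the common value of the $\lambda_a^{-1}C_a$ with $s(a)=v$.
\end{definition}

Thus $\La(\Gamma,1,0)=\La_\Gamma$. Multiplying one arrow $a$ by a scalar $c$ multiplies the value of $\lambda$ on its orbit by $c^{\mu(a)}$. So we may assume that $\lambda\equiv1$ if $K$ is algebraically closed or if $\mu\equiv1$.

Let $\cP$ be the set of proper initial subpaths of positive length of the cycles $C_a$.

\begin{lemma}\label{basis}
The algebra $\La(\Gamma,\lambda,\theta)$ is symmetric and multiserial. The elements $e_v$ and $z_v$, together with $\cP$, form a basis, and the $z_v$ span the socle.
\end{lemma}

\begin{proof}
The relations show that these elements span. For $p,q\in\cP$, let $p\circ q=pq$ if $pq\in\cP$, and let $p\circ q=0$ otherwise. This is an associative product on $K\cP$. Define
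\[
\beta(p,q)=\begin{cases}\lambda_a&\text{if }pq=C_a,\\
\theta_a&\text{if }p=q=a\text{ and }\sigma(a)\neq a,\\
0&\text{otherwise.}\end{cases}
\]
The form $\beta$ is symmetric. Both $\beta(p\circ q,r)$ and $\beta(p,q\circ r)$ equal $\lambda_a$ if $pqr=C_a$, and both vanish otherwise.

Each $p\in\cP$ has a unique complement $q\in\cP$ such that $pq$ is some $C_a$, and the complement of a long arrow is not an arrow. So the Gram matrix of $\beta$ is block diagonal, with blocks $(\lambda_a)$ and $\left(\begin{smallmatrix}*&\lambda_a\\ \lambda_a&0\end{smallmatrix}\right)$. Hence $\beta$ is non-degenerate.

On the vector space with basis the $e_v$, the $z_v$ and $\cP$, set
\[p\cdot q=p\circ q+\beta(p,q)z_{s(p)}.\]
Let the $e_v$ act in the obvious way, with $z_v=e_vz_ve_v$, and let the $z_v$ annihilate $\cP$ and each other. This is an associative algebra, generated by $Q$ and satisfying (R1)--(R4). So the spanning set is a basis.

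The linear form that is $1$ on the $z_v$ and $0$ on the other basis elements is symmetric and non-degenerate, and the $z_v$ span the socle. The algebra is multiserial by Theorem~\ref{structure}.
\end{proof}

Conversely, there are no other examples.

\begin{theorem}\label{normalform}
Let $\La=KQ/I$ be an indecomposable symmetric algebra with $J^2\neq0$ that satisfies {\rm (U)}. Then $\La$ is isomorphic to some $\La(\Gamma,\lambda,\theta)$. In particular, if $\chr K\neq2$, then $\La$ is special multiserial.
\end{theorem}

\begin{proof}
Choose $\varphi$ with $\varphi(xy)=\varphi(yx)$. Then $\varphi(e_v\La e_w)=0$ for $v\neq w$. The socle of $e_v\La$ is therefore spanned by an element $z_v\in e_v\La e_v$ with $\varphi(z_v)=1$.

Choose arrows as in Theorem~\ref{structure}(3). Call an arrow short if it lies in $Z_2$, and long otherwise. For a long arrow $a$, let $\sigma(a)$ be the unique arrow with $a\sigma(a)\notin Z_1$. Then $\sigma(a)$ is long by Lemma~\ref{form}(1), and $\sigma$ permutes the long arrows by (S1). Since $JZ_1=Z_1J=0$, every nonzero path of length at least three has the form $a\sigma(a)\sigma^2(a)\cdots$.

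\emph{Step 1: the long cycles.} For long $a$, let $C_a=a\sigma(a)\cdots\sigma^{n_a-1}(a)$ be the longest nonzero path starting with $a$. Then $n_a\geq3$ and $C_a=\lambda_az_{s(a)}$ with $\lambda_a\neq0$. By symmetry,
\[\varphi\bigl(\sigma(a)\cdots\sigma^{n_a-1}(a)\,a\bigr)=\lambda_a\neq0.\]
Hence $\sigma^{n_a}(a)=a$ and $n_{\sigma(a)}\geq n_a$. Going round the orbit shows that $n_a$ is constant on it, and then so is $\lambda_a$. Let $\mu(a)$ be $n_a$ divided by the size of the orbit.

\emph{Step 2: products of two arrows.} For long $b$, set
\[b^\vee=\lambda_b^{-1}\sigma(b)\cdots\sigma^{n_b-1}(b).\]
We have $bb^\vee=z_{s(b)}$ and $b^\vee b=z_{t(b)}$, while $ab^\vee=b^\vee a=0$ for every arrow $a\neq b$. Thus $b^\vee\in Z_2\cap J^2$.

Order the arrows totally, with the short ones first. Put $\gamma(a,b)=\varphi(ab)$ if $b$ is long and $a<b$. Put $\gamma(b,b)=\varphi(b^2)/2$ if $b$ is long and $\chr K\neq2$. In all other cases put $\gamma(a,b)=0$. Now let
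\[a'=a-\sum_{b\text{ long}}\gamma(a,b)\,b^\vee.\]
If $\gamma(a,b)\ne0$, then $ab$ is a cycle, so $b^\vee$ is parallel to $a$. Hence the $a'$ form a system of arrows. By Lemma~\ref{form}(1), products of three or more arrows are unchanged, and
\[a'b'=ab-\bigl(\gamma(a,b)+\gamma(b,a)\bigr)z_{s(a)}.\]
Replace each $a$ by $a'$. Then $\varphi(ab)=0$ whenever $a\neq b$ and at least one of $a,b$ is long. If $\chr K\neq2$, then also $\varphi(a^2)=0$ for long $a$. If $\chr K=2$, the squares of the arrows have not changed.

An element of $e_vZ_1$ on which $\varphi$ vanishes is zero. So (R3) holds whenever $a$ or $b$ is long. Relation (R4) holds for long loops $a\ne\sigma(a)$, with $\theta_a=\varphi(a^2)$.

\emph{Step 3: the short arrows.} Let $E\subseteq Z_2$ be the span of the short arrows. It annihilates the long arrows and $J^2$ on both sides. If $x\in E$ and $\varphi(xE)=0$, then $\varphi(xJ)=0$. So $x\in Z_1\subseteq J^2$, and hence $x=0$. Thus the symmetric form $\varphi(xy)$ is non-degenerate on $E$.

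For $v\neq w$, choose dual bases of $e_vEe_w$ and $e_wEe_v$. Each dual pair becomes an orbit with $\mu=1$ and $\lambda=1$.

On $e_vEe_v$, split off vectors $x$ with $\varphi(x^2)\neq0$ until the remaining form is alternating. This writes $e_vEe_v$ as an orthogonal sum of lines and \emph{hyperbolic planes}, that is, planes with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Each line $Kx$ gives a square loop with $\lambda_x=\varphi(x^2)$. Each plane gives an orbit of two loops with $\mu=1$ and $\lambda=1$.

With these new short arrows, (R1)--(R4) hold in $\La$. So $\La$ is a quotient of $\La(\Gamma,\lambda,\theta)$. By Theorem~\ref{structure}(3) and Lemma~\ref{basis}, both algebras have dimension $2|Q_0|+\sum_a(n_a-1)$, so they are isomorphic. If $\theta=0$, then (S1) holds.
\end{proof}

\section{The Brauer configuration of a symmetric multiserial algebra}

We now examine to what extent $\La=\La(\Gamma,\lambda,\theta)$ determines $\Gamma$, and when $\theta$ can be removed.

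Let $E_v$ be the span of the short loops at $v$. The equation $xy=B_v(x,y)z_v$ defines a non-degenerate symmetric bilinear form $B_v$ on $E_v$. As in Step 3 above, any decomposition of $B_v$ into lines and hyperbolic planes gives another presentation of $\La$ as in Definition~\ref{deformed}, in which only the short loops at $v$ are changed.

Let $G$ be the graded algebra associated to the radical filtration of $\La/Z_1$, and let $V=J/J^2$ be its degree one part. In $G$, a product $ab$ of arrows is nonzero exactly when $a$ is long and $b=\sigma(a)$, and these products are linearly independent. Hence, for $x=\sum_ac_aa\in V$,
\begin{equation}\label{rank}
\dim_KxV=\bigl|\{a\mid a\text{ is long and }c_a\neq0\}\bigr|.
\end{equation}

\begin{proposition}\label{invariants}
Suppose that $\La(\Gamma,\lambda,\theta)\cong\La(\Gamma',\lambda',\theta')$. Then there is an isomorphism of quivers $f\colon Q\to Q'$ with the following properties.
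\begin{enumerate}
\item It maps the long arrows onto the long arrows, and is compatible with the permutations and multiplicities on them.
\item For each vertex $v$, the form $B_v$ is isometric to a nonzero multiple of $B'_{f(v)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
After composing with an inner automorphism, the isomorphism of algebras sends vertices to vertices. It is then enough to recover the data in (1) and (2) from $\La$ and the $e_v$.

By \eqref{rank}, $V_0=\{x\in V\mid xV=0\}$ is the span of the short arrows. So $\dim_Ke_vV_0e_w$ is the number of short arrows from $v$ to $w$. Again by \eqref{rank}, the lines in $V/V_0$ spanned by the long arrows are exactly those spanned by the elements $x$ with $\dim_KxV=1$. The idempotents determine the source and target of each line. The line of $\sigma(a)$ is the only one of these lines whose product with $a$, taken with $a$ on the left, is nonzero in $G$. Moreover, $n_a-1$ is the largest $k$ with $aV^{k-1}\neq0$ in $G$. This determines $\mu(a)$ and proves (1).

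The image of $Z_2$ in $V$ is $V_0$, and $Z_2J^2=J^2Z_2=0$. So multiplication in $\La$ induces a pairing
\[e_vV_0e_v\times e_vV_0e_v\to e_vZ_1.\]
After choosing a basis of the line $e_vZ_1$, this pairing is $B_v$. This proves (2).
\end{proof}

The next result shows that only the short loops can compensate for $\theta$.

\begin{theorem}\label{chartwo}
The algebra $\La=\La(\Gamma,\lambda,\theta)$ is special multiserial if and only if, for every loop $a$ with $\theta_a\neq0$, there is $y\in E_{s(a)}$ with $B_{s(a)}(y,y)=\theta_a$. In this case $\La\cong\La(\Gamma',\lambda',0)$ for some $\Gamma'$ and $\lambda'$.
\end{theorem}

\begin{proof}
We may assume that $\chr K=2$. Suppose first that such elements $y$ exist. Replace each loop $a$ with $\theta_a\neq0$ by $a+y$, which has square $a^2+y^2=0$. Since $y\in Z_2$, products of arrows are unchanged modulo $Z_1$. So the new arrows satisfy Theorem~\ref{structure}(3). Apply the proof of Theorem~\ref{normalform} to them. In characteristic two it does not change the squares of long loops, so it produces a presentation with $\theta=0$.

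Conversely, suppose that $\La$ has a second system of arrows, which satisfies (S1). Let $a$ be a loop at $v$ with $\theta_a\neq0$. Throughout, paths refer to the original arrows.

The class in $V$ of some new arrow $x$ involves $a$. By (S1) and \eqref{rank}, it involves no other long arrow. After rescaling, we have $x\in e_vJe_v$ and $x\equiv a$ modulo $E_v+J^2$. In $G$ we have $xV\neq0$, and $x^2=0$ because $\sigma(a)\neq a$. So $xx'\neq0$ for some new arrow $x'\neq x$. By (S1), it follows that $x^2=0$ in $\La$. Also by (S1), $\La x$ is uniserial.

We claim that there are units $g,h$ of $e_v\La e_v$ such that
\[gxh=a+y,\]
where $y\in e_vJe_v$ is, modulo $Z_1$, a combination of paths in $\cP$ that neither start nor end with $a$. Work in the monomial algebra $\La/Z_1$. Among the terms of $x-a$ that start or end with $a$, take one of least length. If it is $c\,ap$ with $c\in K$, multiply $x$ on the right by $e_v-cp$. Otherwise it is $c\,pa$, and we multiply on the left by $e_v-cp$. Short loops annihilate $p$ modulo $Z_1$, so this removes the chosen term and otherwise changes only terms of greater length. The process terminates, which proves the claim.

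Next we show that $y\in Z_2$. Put $x_1=a+y$ and $b=\sigma^{-1}(a)$. The module $\La x_1=\La xh$ is uniserial. In $H$ we have $bx_1=ba$, and this element does not lie in $J^2x_1$. Hence, in $H$, the submodule $Jx_1$ equals $\La ba$, and so it is spanned by paths ending with $a$. For an arrow $c\neq b$, the element $cx_1=cy$ of $H$ is a combination of paths not ending with $a$. Therefore $cy=0$ in $H$. Since also $by=0$ in $H$, we get $y\in Z_2$.

Write $h^{-1}g^{-1}=\kappa e_v+w$ with $0\neq\kappa\in K$ and $w\in e_vJe_v$. Then
\[0=gx^2h=x_1(\kappa e_v+w)x_1=\kappa\,(a^2+ay+ya+y^2)+awa.\]
The elements $ay$ and $ya$ lie in $Kz_v$ and have the same value under a symmetrising form. So $ay+ya=0$.

It follows that $awa\in Z_1$. On the other hand, $awa$ is a combination of paths of length at least three that start and end with $a$. Every nonzero such path belongs to $\cP$, because $C_a$ ends with $b\neq a$. Hence $awa=0$, and so $y^2=a^2=\theta_az_v$.

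Finally, $y=y_0+y_1$ with $y_0\in E_v$ and $y_1\in Z_2\cap J^2$. Then $y_0^2=y^2$, that is, $B_v(y_0,y_0)=\theta_a$.
\end{proof}

\begin{corollary}\label{classification}
Let $K$ be algebraically closed, and consider indecomposable symmetric multiserial algebras whose radical has nonzero square.
\begin{enumerate}
\item Let $\chr K\neq2$. Then $\Gamma\mapsto\La_\Gamma$ is a bijection from the isomorphism classes of Brauer configurations with at most one square loop at each vertex of $Q$ to the Morita equivalence classes of these algebras. In particular, the biserial ones are Morita equivalent to Brauer graph algebras.
\item Let $\chr K=2$. Each of these algebras is Morita equivalent to some $\La(\Gamma,1,\theta)$. The latter is a Brauer configuration algebra if and only if every vertex carrying a loop $a$ with $\theta_a\neq0$ also carries a square loop.
\end{enumerate}
\end{corollary}

\begin{proof}
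(1) The form $B_v$ is an orthogonal sum of hyperbolic planes and at most one line. So the map is surjective, by Theorem~\ref{normalform} and rescaling. For configurations of the stated kind, $\sigma$ and $\mu$ on the short arrows are determined, up to renaming parallel arrows, by the number of short arrows between each pair of vertices. So the map is injective by Proposition~\ref{invariants}. If $\La_\Gamma$ is biserial, then at most two arrows start at each vertex, which means that $\Gamma$ is a Brauer graph.

(2) Here $B_v(y,y)=\sum_xc_x^2$, where $x$ runs over the square loops at $v$ and $c_x$ is the coefficient of $x$ in $y$. Now apply Theorems~\ref{normalform} and~\ref{chartwo}.
\end{proof}

\section{Trivial extensions and admissible cuts}

We finish by identifying the trivial extensions among the algebras of Section 5. For special multiserial algebras over an algebraically closed field, the existence of a presentation with $\mu\equiv1$ and the description by cuts are in \cite[Section 3]{CX}. For the uniqueness of the configuration, compare \cite[Theorem 7.4]{GS}.

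\begin{theorem}\label{cuts}
Let $K$ be any field and let $\La=\La(\Gamma,\lambda,\theta)$. Then $\La$ is isomorphic to a trivial extension $T(A)$ if and only if
\begin{enumerate}
\item $\mu(a)=1$ for every long arrow $a$,
\item every $B_v$ is an orthogonal sum of hyperbolic planes, and
\item $\theta=0$.
\end{enumerate}
In this case $\La\cong\La_{\Gamma_0}$ for a Brauer configuration $\Gamma_0$ of multiplicity one, which is unique up to isomorphism. The algebras $A$ with $T(A)\cong\La$ are, up to isomorphism, exactly the cut algebras of $\Gamma_0$.
\end{theorem}

\begin{proof}
Suppose that $\La\cong T(A)$. Then $A\ne K$ is basic, split and indecomposable. It is almost gentle by Lemma~\ref{basis} and Theorem~\ref{main}. By Theorem~\ref{known}, $\La\cong\La_{\Gamma_A}$, where $\Gamma_A$ has multiplicity one and $A$ is one of its cut algebras. Proposition~\ref{invariants} now gives (1) and (2). If $\chr K=2$, then (2) implies that $B_v(y,y)=0$ for all $y$. Since $\La$ is special multiserial, Theorem~\ref{chartwo} gives (3).

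Conversely, assume (1)--(3). Choose hyperbolic bases of the $E_v$ and rescale one arrow in each orbit. This gives $\La\cong\La_{\Gamma_0}$ with $\Gamma_0$ of multiplicity one. By Theorem~\ref{known}, every cut algebra of $\Gamma_0$ has trivial extension $\La$.

In multiplicity one, all short arrows lie in orbits of size two. So Proposition~\ref{invariants} shows that $\Gamma_0$ is unique. In particular, $\Gamma_A\cong\Gamma_0$ whenever $T(A)\cong\La$, and so every such $A$ is a cut algebra of $\Gamma_0$.
\end{proof}

\begin{Examples}
1) Let $\chr K=2$. Let $Q$ have one vertex and two loops $a,b$ interchanged by $\sigma$, with $\mu=2$, $\lambda=1$, $\theta_a=1$ and $\theta_b=0$. In the resulting algebra,
\[a^2=(ab)^2=(ba)^2,\qquad b^2=0.\]
This is one of the socle deformations considered in \cite{AZ1,ES}. It is symmetric and biserial, and by Theorem~\ref{chartwo} it is not special multiserial. So the socle cannot be omitted from Theorem~\ref{structure}(3), and $\theta$ cannot be omitted from Theorem~\ref{normalform}. If we add a square loop $c$ with $\lambda_c=1$, then $(a+c)^2=0$ and the algebra becomes special multiserial.

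2) The algebra $K[x,y]/(xy,\,x^2-y^2)$ is the Brauer configuration algebra with one vertex and two square loops. Its form $B_v$ has the identity as Gram matrix. By Theorem~\ref{cuts}, it is a trivial extension if and only if $\chr K\neq2$ and $-1$ is a square in $K$. In that case $\Gamma_0$ has two loops forming one orbit, and $K[x]/(x^2)$ is the only algebra with this trivial extension.
\end{Examples}

\end{document}
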